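\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\def\ga{\mathfrak a}\def\gb{\mathfrak b}\def\gc{\mathfrak c}
\def\gd{\mathfrak d}\def\gE{\mathfrak e}\def\gf{\mathfrak f}
\def\gg{\mathfrak g}\def\gh{\mathfrak h}\def\gi{\mathfrak i}
\def\gj{\mathfrak j}\def\gk{\mathfrak k}\def\gl{\mathfrak l}
\def\gm{\mathfrak m}\def\gn{\mathfrak n}\def\gp{\mathfrak p}
\def\gq{\mathfrak q}\def\gr{\mathfrak r}\def\gs{\mathfrak s}
\def\gt{\mathfrak t}\def\gu{\mathfrak u}\def\gv{\mathfrak v}
\def\gz{\mathfrak z}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\JJ{\mathcal J}
\newcommand\OO{\mathcal O}
\newcommand\eps{\varepsilon}
\newcommand\ad{\mathrm{ad}}
\newcommand\rad{\mathrm{rad}}
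\newcommand\im{\mathrm{Im}}

\begin{document}

\title{Invariant generalized complex structures on compact homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We classify the generalized complex structures on
compact manifolds which are invariant under a transitive Lie group.
The group is arbitrary and the structures may be twisted by a closed
$3$-form. Up to a $B$-field transformation, each of them is assembled
by an explicit bundle construction from four pieces: a complex flag
manifold, a coadjoint orbit of a compact group, a symplectic vector
space and an invariant holomorphic Poisson structure. Conversely,
the construction always gives an invariant generalized complex structure.

It follows that a compact manifold carries a homogeneous generalized
complex structure if and only if it carries a homogeneous complex
structure. When the group is compact, we also list all invariant
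structures and all invariant $3$-forms by which they can be twisted.

\section{Introduction}

A closed real $3$-form $H$ on a manifold $M$ determines a bracket
\[
[X+\xi ,Y+\eta ]_{H}=[X,Y]+L_{X}\eta -i_{Y}d\xi -H(X,Y,\cdot )
\]
on the sections of $\mathbb TM=TM\oplus T^{*}M$. A {\bf generalized
complex structure} twisted by $H$ \cite{thesis,hitchin} is a complex
structure $\JJ$ on the bundle $\mathbb TM$, orthogonal for the natural
pairing, whose $i$-eigenbundle is closed under this bracket. We say
that $\JJ$ is {\bf homogeneous} if it is invariant under a transitive
action of a connected Lie group on $M$. We do not require $H$ to be
invariant.

On compact manifolds, the two extreme cases are classical.
A compact homogeneous complex manifold fibres over a flag manifold,
with complex parallelizable fibre (Wang \cite{wang}, Borel and Remmert
\cite{br}, Tits \cite{tits}). A compact homogeneous symplectic
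manifold is the product of a coadjoint orbit and a torus (Zwart and
Boothby \cite{zb}, Guan \cite{guan}). The subject of this paper is the
corresponding classification in generalized complex geometry.

Section \ref{prelim} collects the facts on generalized complex
structures and on flag manifolds which are used later.

In Section \ref{standard} we construct a family of homogeneous
generalized complex manifolds, called {\bf standard}. They have the form
\[
M=U\times_{S}(\OO \times Z).
\]
Here $U/S$ is a complex flag manifold and $\OO$ is a coadjoint orbit
of $S$. The manifold $Z$ is compact, homogeneous, and locally the
product of a holomorphic Poisson manifold and a symplectic vector
space. The group $S$ acts on $Z$ by central transformations (see
Definition \ref{defstandard} and Proposition \ref{integrable}).

Section \ref{classification} contains the main result: {\it every
homogeneous generalized complex structure on a compact connected
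manifold is a $B$-field transformation of a standard one} (see Theorem
\ref{main}). We fibre $M$ over a flag manifold and prove that the fibre
is the product of a coadjoint orbit and a complex parallelizable
manifold. We then determine how the simple factors of the group act on
this fibre. The given group need not preserve any complex structure or
any metric, and it has to be replaced by another one in the course of
the proof.

In Section \ref{consequences} we deduce that the underlying manifolds
are exactly the compact homogeneous complex manifolds (see Corollary
\ref{complex}), and we describe the generalized Calabi-Yau case (see
Corollary \ref{cy}). For compact groups we write down all invariant
structures and all admissible invariant $3$-forms (see Theorem
\ref{compact}). We end with two examples.

Invariant generalized complex structures on compact semisimple Lie
groups were classified by Alekseevsky and David \cite{ad}, under a
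closedness assumption which was removed by Mayanskiy \cite{may}.
Milburn \cite{milburn} treated quotients of compact groups by
connected subgroups of maximal rank, and Varea and San Martin
\cite{vsm} studied twisted structures on full flag manifolds. In these
classifications the transitive group is compact. Several of our tools
are adapted from the classical cases. The normalizer fibration comes
from \cite{br,tits}. The analysis of the fibre follows the pattern of
the symplectic case \cite{guan,huck,zb}; in particular, the idea of
enlarging the group by commuting vector fields is a version of Guan's
modification of a transitive group. Invariance properties of bilinear
forms, similar to the one in Lemma \ref{noncompact}, are used in \cite{bgz}.

\section{Preliminary material}\label{prelim}

\subsection{Generalized complex structures of constant type}

Suppose that the $i$-eigenbundle $L$ of $\JJ$ projects onto a subbundle
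$E\subset T^{\CC}M$, as is always the case when $\JJ$ is homogeneous.
By \cite[Chapter 4]{thesis},
\[
L=L(E,\eps )=\{ X+\xi :\ X\in E,\ \xi |_{E}=i_{X}\eps \}
\]
for a $2$-form $\eps$ on $E$. One has $E+\bar E=T^{\CC}M$, and
$\omega :=\im (\eps |_{\Delta})$ is non-degenerate on $\Delta :=E\cap TM$.
Integrability means that $E$ is involutive and $d_{E}\eps =H|_{E}$.
Then $\Delta$ is tangent to a transversely holomorphic foliation, with
transverse $(0,1)$-bundle $E/\Delta^{\CC}$, and $\omega$ is a symplectic
form on its leaves. We call a pair $(E,\omega )$ with these properties
a {\bf skeleton}. The question of which skeleta come from generalized
complex structures was studied by Bailey \cite{bailey}.

For any real $2$-form $B$, not necessarily closed, the {\bf $B$-field
transformation} $\exp (B)\cdot \JJ$ has eigenbundle $L(E,\eps +B|_{E})$.
It is twisted by $H+dB$, and it is isomorphic to $\JJ$ as a twisted
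structure.

\begin{lem}\label{skeleton}
Let $\JJ$ and $\JJ'$ be generalized complex structures with the same
skeleton, twisted by $H$ and $H'$. Then $\JJ'=\exp (B)\cdot \JJ$ for a
real $2$-form $B$, and $H'-H-dB$ restricts to zero on $E$.
\end{lem}

\begin{proof}
A complement $D$ of $\Delta$ gives $E=\Delta^{\CC}\oplus D^{0,1}$ and
$T^{\CC}M=E\oplus D^{1,0}$. Write $\eps'-\eps =\beta_{0}+\beta_{1}$, where
$\beta_{0}\in \Lambda^{2}\Delta^{*}$ is real and $\beta_{1}|_{\Delta}=0$.
Extend both forms by zero on $D^{1,0}$. Then $\bar\beta_{1}|_{E}=0$, so
we may take $B=\beta_{0}+\beta_{1}+\bar\beta_{1}$. The last claim
follows by applying $d_{E}$.
\end{proof}

A symplectic form $\omega$ corresponds to $L(T^{\CC}M,i\omega )$. A
holomorphic Poisson structure $\pi$ of constant rank is a holomorphic
foliation with a holomorphic symplectic form $\Omega$ on its leaves. It
defines the untwisted generalized complex structure
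$L(T^{0,1}M\oplus \mathrm{image}(\pi ),\Omega )$, for which
$\omega =\im \,\Omega$. The case $\pi =0$ is that of a complex structure.

\subsection{Flag manifolds and transitive groups}

A subalgebra of a complex Lie algebra is {\bf parabolic} if it contains
a maximal solvable subalgebra. In particular, it contains the radical.
The corresponding homogeneous spaces are the {\bf flag manifolds}. They
are compact and simply connected. We need the following known results.

\begin{thm}\label{facts}
\begin{enumerate}
\item[i)] {\rm \cite{br,tits}} A compact orbit of a connected complex
linear group in a complex Grassmannian is a flag manifold, with
parabolic isotropy algebra.
\item[ii)] {\rm \cite{montgomery}} If a connected Lie group is
transitive on a compact simply connected manifold, then so are its
maximal compact subgroups.
\item[iii)] {\rm \cite{wolf}} If a non-compact real form of a complex
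simple Lie algebra is transitive on a flag manifold of positive
dimension of that algebra, then the flag manifold is $\CC P^{2n-1}$ or
$SO_{2n}/U_{n}$. In particular, the parabolic subalgebra is maximal.
\end{enumerate}
\end{thm}

Suppose that a compact connected semisimple group $U$ acts
transitively and holomorphically on a flag manifold $U/S$. The isotropy
algebra in $\gu^{\CC}$ is a parabolic subalgebra
$\gq =\gs^{\CC}\oplus \gq_{+}$, with nilradical $\gq_{+}$. The centre of
$\gs$ contains an element whose eigenvalues on the holomorphic tangent
space $\gu^{\CC}/\gq$ all lie in $i\RR_{>0}$. We call such an element
{\bf positive}.

The coadjoint orbits of a compact connected group are exactly its
simply connected homogeneous symplectic manifolds. Their stabilizers
are the centralizers of tori. Finally, a finite dimensional Lie algebra
of vector fields on a compact manifold generates a connected Lie group
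of diffeomorphisms \cite{palais}.

\section{Infinitesimal description and standard manifolds}\label{standard}

\subsection{Admissible pairs}

Let $G$ be transitive on $M$, and let $\gh$ be the isotropy algebra at
a point $o$. We denote by $X_{M}$ the vector field generated by
$\exp (-tX)$, so that $X\mapsto X_{M}$ is a homomorphism, and we extend
this notation complex linearly. An invariant structure $L(E,\eps )$
is determined by the subspace
\[
\gk =\{ X\in \gg^{\CC}:\ X_{M}(o)\in E_{o}\}
\]
and by the pull-back of $\eps_{o}$ to $\gk$, also denoted by $\eps$. One
has $\gk +\bar\gk =\gg^{\CC}$, or equivalently $\gg +\gk =\gg^{\CC}$. We put
$\gl =\gk \cap \gg$. The bundle $E$ is involutive if and only if $\gk$ is
a subalgebra, and then $d_{E}$ acts on invariant forms as the
differential of the Lie algebra $\gk$. Thus $\JJ$ is an untwisted
generalized complex structure exactly when $\gk$ is a subalgebra and
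$\eps$ is closed on $\gk$ \cite{ad,milburn}. As in \cite{ad}, the pair
$(\gk ,\eps )$ is then called {\bf admissible}.

\subsection{A class of homogeneous generalized complex manifolds}

Consider the following data.

\begin{enumerate}
\item[a)] A complex flag manifold $U/S$ of a compact connected
semisimple group $U$, with parabolic subalgebra
$\gq =\gs^{\CC}\oplus \gq_{+}$, and a coadjoint orbit
$\OO =S\cdot \mu \subset \gs^{*}$.

\item[b)] A connected complex Lie group $C$, a real symplectic vector
space $W$, and a compact homogeneous space $Z$ of $C\times W$ whose
isotropy algebras are complex subalgebras of $\gc$. Thus the
$C$-orbits are complex manifolds and $Z$ is locally the product of a
$C$-orbit and $W$.

\item[c)] A $(C\times W)$-invariant holomorphic Poisson structure $\pi$
on the $C$-orbits.

\item[d)] An action of $S$ on $Z$, generated by a homomorphism $\rho$
from $\gs$ to the centre of $\gc \oplus W$.
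\end{enumerate}

Any of the groups may be trivial, and the actions need not be
effective. The local product of $\pi$ and of the symplectic form of $W$
is an invariant untwisted generalized complex structure $\JJ_{Z}$ on $Z$.
The group $U\times C\times W$ is transitive on the compact manifold
\[
M=U\times_{S}(\OO \times Z).
\]
Along the fibre $\OO \times Z$ we have $TM=\gs^{\perp}\oplus T\OO \oplus TZ$,
where $\gs^{\perp}\subset \gu$ is the orthogonal complement of $\gs$. Take
the direct sum of the complex structure of $\gs^{\perp}$ with
$(0,1)$-space $\gq_{+}$, the symplectic structure of $\OO$, and
$\JJ_{Z}$. It is invariant under $S\times C\times W$, so it extends to a
$(U\times C\times W)$-invariant endomorphism $\JJ_{\rm st}$ of $\mathbb TM$.

\begin{defn}\label{defstandard}
The pair $(M,\JJ_{\rm st})$ is the {\bf standard manifold} defined by
the data a)--d).
\end{defn}

\begin{prop}\label{integrable}
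The structure $\JJ_{\rm st}$ is an untwisted homogeneous generalized
complex structure.
\end{prop}

\begin{proof}
Extend $\mu$ and $\rho$ complex linearly to $\gs^{\CC}$, and by zero on
$\gq_{+}$. Since $\rho$ has central values, the map
\[
\lambda :\gq \oplus (\gc \oplus W)^{\CC}\to (\gc \oplus W)^{\CC},\qquad
\lambda (X,V)=\rho (X)+V,
\]
is a homomorphism. Let $(\gk_{Z},\eps_{Z})$ be the admissible pair of
$\JJ_{Z}$. The pair of $\JJ_{\rm st}$ is
\[
\gk =\lambda^{-1}(\gk_{Z}),\qquad
\eps =i\mu ([\cdot ,\cdot ])+\lambda^{*}\eps_{Z}.
\]
So $\gk$ is a subalgebra and $\eps$ is closed.
\end{proof}

\section{Classification of compact homogeneous generalized complex
manifolds}\label{classification}

This section is devoted to the proof of the following theorem.

\begin{thm}\label{main}
Let $\JJ$ be a homogeneous generalized complex structure, twisted by a
closed $3$-form $H$, on a compact connected manifold $M$. Then $M$ can be
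identified with a standard manifold in such a way that
\[
\JJ =\exp (B)\cdot \JJ_{\rm st},\qquad H=dB+H_{0},
\]
where $B$ is a real $2$-form and $H_{0}$ is a closed real $3$-form with
$H_{0}|_{E}=0$. Conversely, on any standard manifold, $\JJ_{\rm st}$ is a
homogeneous generalized complex structure twisted by any such $H_{0}$.
\end{thm}

The converse follows from Proposition \ref{integrable} and the equation
$d_{E}\eps =H|_{E}$. For the direct statement, Lemma \ref{skeleton}
shows that it is enough to identify the skeleton of $\JJ$ with a standard
one. We fix a connected and simply connected group $G$ which is
transitive on $M$ and preserves $\JJ$. We keep the notations $\gk$ and
$\gl$ of Section \ref{standard}.

\subsection{The normalizer fibration}

Let $\gp$ be the normalizer of $\gk$ in $\gg^{\CC}$ and $N$ the normalizer of
$\gk$ in $G$. The Lie algebra of $N$ is $\gn =\gp \cap \gg$.

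\begin{lem}\label{tits}
The subalgebra $\gp$ is parabolic, $Y=G/N$ is the corresponding flag
manifold, and $N$ is connected. The manifold $M$ fibres over $Y$, with
compact connected fibre $\Phi =N\cdot o$. For every $x\in \Phi$,
\begin{equation}\label{constantk}
\gk =\{ X\in \gg^{\CC}:X_{M}(x)\in E_{x}\},\qquad
\gl =\{ X\in \gg :X_{M}(x)\in \Delta_{x}\} .
\end{equation}
Moreover, $\gl$ is an ideal of $\gn$ and $\gn /\gl \cong \gp /\gk$.
\end{lem}

\begin{proof}
Consider the orbit of $\gk$, in the Grassmannian of $\gg^{\CC}$, under the
adjoint group of $\gg^{\CC}$. The $G$-orbit of $\gk$ is open in it, because
$\gg +\gp \supset \gg +\gk =\gg^{\CC}$. The $G$-orbit is also compact, because
$N$ contains the stabilizer of $o$. So the two orbits coincide, and
Theorem \ref{facts} i) applies. The group $N$ is connected since $Y$ is
simply connected. Formula (\ref{constantk}) holds since $N$ normalizes
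$\gk$. Finally, $\gg +\gk =\gg^{\CC}$ gives $\gn +\gk =\gp$.
\end{proof}

In particular, $\Delta$ is tangent to $\Phi$. Choose a Levi decomposition
$\gg =\rad \oplus \bigoplus_{j}\gg_{j}$, with $\gg_{j}$ simple. Then
\[
\gp =\rad^{\CC}\oplus \bigoplus_{j}\gp_{j},\qquad
\gn =\rad \oplus \bigoplus_{j}\gn_{j},\qquad Y=\prod_{j}Y_{j},
\]
where $Y_{j}$ is a flag manifold of $\gg_{j}^{\CC}$, possibly a point, on
which $\gg_{j}$ is transitive.

Let $\gu$ be the sum of the compact $\gg_{j}$ and $U\subset G$ the
corresponding subgroup. Let $\gg_{n}$ be the ideal spanned by $\rad$ and
the non-compact $\gg_{j}$. Let $U_{n}$ be a maximal compact subgroup of the
product of the non-compact simple factors of $G$. Then $U\times U_{n}$ is
a maximal compact subgroup of $G$, and it is simply connected. By
Theorem \ref{facts} ii),
\[
Y=U/S\times U_{n}/S_{n},\qquad S=U\cap N,\quad S_{n}=U_{n}\cap N,
\]
with $S$ and $S_{n}$ connected. We write $\gp =\gq \oplus \gp_{n}$, where
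$\gq =\gp \cap \gu^{\CC}$ and $\gp_{n}=\gp \cap \gg_{n}^{\CC}$.

\subsection{The structure of the fibre}

Denote by $\gl_{\Phi}\subset \gn_{\Phi}$ the Lie algebras of vector fields
induced on $\Phi$ by $\gl \subset \gn$. The fields in $\gl_{\Phi}$ span
$\Delta$ and preserve $\omega$. Hence
\begin{equation}\label{bracket}
i_{[X,X']}\omega =d_{\Delta}\big( \omega (X',X)\big) ,\qquad
X,X'\in \gl_{\Phi}.
\end{equation}
The functions $\omega (X',X)$ span a finite dimensional $N$-invariant
space. Since $N$ preserves the supremum norm on this space, it also
preserves a Euclidean product. By (\ref{bracket}), taking Hamiltonian
vector fields along the leaves maps this space equivariantly onto
$[\gl_{\Phi},\gl_{\Phi}]$. The orthogonal complement of the kernel gives a
linear map $X\mapsto f_{X}$ such that
\begin{equation}\label{moment}
i_{X}\omega =d_{\Delta}f_{X},\qquad V(f_{X})=f_{[V,X]},\qquad
X\in [\gl_{\Phi},\gl_{\Phi}],\ V\in \gn_{\Phi}.
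\end{equation}
It also gives an $N$-invariant Euclidean product on
$[\gl_{\Phi},\gl_{\Phi}]$. Therefore
\[
[\gl_{\Phi},\gl_{\Phi}]=\gd \oplus \ga ,
\]
where $\gd$ is compact semisimple, $\ga$ is abelian, and both are ideals
of $\gn_{\Phi}$. Let $\gn'$ be the centralizer of $\gd$ in $\gn_{\Phi}$ and
$\gr =\gl_{\Phi}\cap \gn'$. Then
\[
\gn_{\Phi}=\gd \oplus \gn',\qquad \gl_{\Phi}=\gd \oplus \gr ,\qquad
[\gr ,\gr ]=\ga .
\]

\begin{lem}\label{split}
The fibre is a product $\Phi =\OO \times F$ of compact connected
manifolds, where $\OO$ is a coadjoint orbit of $\gd$. The algebra $\gd$ acts
only on $\OO$, the algebra $\gn'$ acts only on $F$, and both are transitive.
One has $E\cap T^{\CC}\Phi =T^{\CC}\OO \oplus E_{F}$, with
$E_{F}\subset T^{\CC}F$. The two summands are $\eps$-orthogonal and $\eps$ is
non-degenerate on $T^{\CC}\OO$. The restriction of $\omega$ to $\OO$ does not
depend on the point of $F$.
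\end{lem}

\begin{proof}
Define $m:\Phi \to \gd^{*}$ by $m(x)(X)=f_{X}(x)$. This map is
$N$-equivariant and $\gn'$ acts trivially on $\gd^{*}$. So its image is a
single coadjoint orbit $\OO$. By (\ref{moment}),
\[
\omega (\gd ,\gr )=0,\qquad \omega (X,X')=m([X',X]),\quad X,X'\in \gd .
\]
Hence an element of $\gd$ which fixes $m(x)$ is $\omega$-orthogonal to
$\Delta_{x}$, and so it vanishes at $x$. Thus each orbit of $\gd$ covers
$\OO$. Since $\OO$ is simply connected, it maps diffeomorphically onto
$\OO$. This gives the product decomposition, with $F=m^{-1}(m(o))$. The
claims on the actions and on $\omega$ follow. So does the claim on $E$,
which is $\gd$-invariant and contains $T^{\CC}\OO$.

The stabilizer of $x$ in $\gd$ contains a Cartan subalgebra. It acts
trivially on $T_{x}F$, and it splits $T_{x}\OO$ into pairwise inequivalent
non-trivial real planes. These planes are $\eps$-orthogonal to each other
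and to $E_{F}$. On each of them $\im \,\eps =\omega \neq 0$.
\end{proof}

The fields in $\ga$ may have zeros. An example is the algebra spanned by
$\partial_{x}$, $\cos x\,\partial_{y}$ and $\sin x\,\partial_{y}$ on the
symplectic $2$-torus. The next lemma replaces them by commuting fields,
like $\partial_{y}$ in this example.

\begin{lem}\label{modify}
There are a subalgebra $\gn_{0}\subset \gn'$ and a finite dimensional
abelian algebra $\gz$ of $N$-invariant vector fields on $F$, tangent to
$\Delta$, with the following properties.
\begin{enumerate}
\item[i)] $\gn'=\gn_{0}\oplus \ga$, and $\gs \oplus \gs_{n}$ acts on $F$ through
$\gn_{0}$.
\item[ii)] The algebra $\gf =\gn_{0}+\gz$ is transitive on $F$ and preserves
$E_{F}$ and $\eps |_{E_{F}}$.
\item[iii)] $\gv =(\gn_{0}\cap \gr )+\gz$ is an abelian ideal of $\gf$. An
element of $\gf$ is tangent to $\Delta$ at some point if and only if it
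lies in $\gv$.
\item[iv)] $\gz$ is spanned by fields $\zeta$ for which $i_{\zeta}\eps |_{\Delta}$
is a constant multiple of $i_{\zeta}\omega$. The algebra $\ga^{\CC}$ is spanned
by fields $f\zeta$ with $\zeta \in \gz$ and $\zeta (f)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $X\in \ga$ commutes with $\gr$, then $f_{X}$ is constant on the leaves by
(\ref{moment}), so $X=0$. The algebra $\gr$ acts on $\ga$ by commuting
skew-symmetric operators. Hence $\ga^{\CC}=\bigoplus \ga_{\alpha}$, where
$\gr$ acts on $\ga_{\alpha}$ by $i\alpha$ and the forms $\alpha \in \gr^{*}$
are real and non-zero. The connected group $N$ preserves each $\alpha$
and each $\ga_{\alpha}$.

Choose $X_{0}\in \gr$ with $\alpha (X_{0})\neq 0$ for all $\alpha$. Its
centralizer in $\gr$ is an abelian complement of $\ga$. The abelian
complements of $\ga$ form an affine subspace of the affine space of all
complements, and the compact group $S\times S_{n}$ acts on it affinely.
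So one of them, $\gm$, is fixed. After adding an element of $\ga$ to $X_{0}$,
we may assume that $X_{0}\in \gm$. Then $\gm$ is the centralizer of $X_{0}$
in $\gr$.

Let $\gn_{0}$ be the normalizer of $\gm$ in $\gn'$, so that $\gn_{0}\cap \gr =\gm$.
Any element of $\gn'$ is congruent modulo $\ga$ to an element $V$ with
$[V,X_{0}]\in \gm$. For $X\in \gm$ the Jacobi identity gives
$[X_{0},[V,X]]=0$, so $V\in \gn_{0}$. This proves i).

The functions $f_{X}$, $X\in \ga_{\alpha}$, have no common zero, since $N$ is
transitive on $\Phi$. By (\ref{moment}), they satisfy
$d_{\Delta}f_{X}=if_{X}\hat\alpha$, where $\hat\alpha$ is the real $1$-form
on $\Delta$ which equals $\alpha$ on $\gr$ and zero on $\gd$. This equation
shows that $\hat\alpha$ is well defined, smooth and closed. It is also
$N$-invariant. Define $\zeta_{\alpha}\in \Gamma (\Delta )$ by
$i_{\zeta_{\alpha}}\omega =\hat\alpha$. It is an $N$-invariant field, tangent
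to $F$, and
\begin{equation}\label{oscillate}
X=if_{X}\zeta_{\alpha},\qquad \zeta_{\alpha}(f_{X})=0,\qquad X\in \ga_{\alpha}.
\end{equation}
The functions $\omega (\zeta_{\alpha},\zeta_{\beta})$ are invariant, hence
constant. So the $\zeta_{\alpha}$ commute, by the computation
(\ref{bracket}). Let $\gz$ be their span. By (\ref{oscillate}) and i),
$\gf$ is transitive. Statement iii) follows from (\ref{constantk}).

The field $\zeta =\zeta_{\alpha}$ is a section of $E_{F}$, so it preserves
$E_{F}$. Take $0\neq X\in \ga_{\alpha}$ and a point where $|f_{X}|$ is maximal.
There $df_{X}=if_{X}\eta$, with $\eta$ real. At this point the equations
$L_{X}\eps =L_{\bar X}\eps =0$ read
\[
L_{\zeta}\eps +i\eta \wedge i_{\zeta}\eps =0,\qquad
L_{\zeta}\eps -i\eta \wedge i_{\zeta}\eps =0.
\]
So $L_{\zeta}\eps =0$ and $\hat\alpha \wedge i_{\zeta}\eps |_{\Delta}=0$ at this
point, and hence everywhere by invariance. This completes ii) and iv).
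\end{proof}

Let $G_{F}$ be the connected group of diffeomorphisms of $F$ generated by
$\gf$. By (\ref{constantk}), an element of $\gf^{\CC}$ which lies in $E_{F}$ at
one point does so at all points. These elements form an ideal $\gk_{F}$,
which spans $E_{F}$ and satisfies
\[
\gk_{F}+\bar\gk_{F}=\gf^{\CC},\qquad \gk_{F}\cap \bar\gk_{F}=\gv^{\CC}.
\]

\begin{lem}\label{parallel}
One has $F=G_{F}/\Gamma$, with $\Gamma$ discrete, and $\eps$ has constant
values on $\gv \times \gv$. There are decompositions into ideals
\[
\gf =\gf_{1}\oplus W,\qquad \gv =\gv_{1}\oplus W,
\]
where $W$ is central and contains $\gz$, $\gf_{1}$ is a complex Lie algebra,
$\gv_{1}\subset \gf_{1}$ is a complex ideal, and $\gk_{F}=\gf_{1}^{0,1}+\gv^{\CC}$.
The spaces $\gv_{1}$ and $W$ are $\eps$-orthogonal, and $\omega |_{\gv_{1}}$ is
the imaginary part of an $\gf$-invariant complex symplectic form.
\end{lem}

\begin{proof}
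Let $X,X'\in \gv$ and $V\in \gk_{F}$, and put $h=\eps (V,X')$. Since $\gv$ is an
abelian ideal and preserves $\eps$, we have $X(h)=\eps ([X,V],X')$ and
$X(X(h))=0$. As $h$ is bounded along the flow of $X$, it follows that
\begin{equation}\label{unipotent}
\eps ([\gk_{F},\gv ],\gv )=0.
\end{equation}
Therefore $\gk_{F}$ annihilates the function $\eps (X,X')$. So this function
is locally a holomorphic function of the transverse coordinates, and
it is constant by the maximum principle.

In particular, an element of $\gv$ which vanishes at one point is
everywhere $\omega$-orthogonal to $\Delta$, so it is zero. By Lemma
\ref{modify} iii), $G_{F}$ has a discrete stabilizer $\Gamma$. Hence $G_{F}$ is
unimodular and $F$ has an invariant probability measure. We denote by
$\langle \eps \rangle$ the mean value of $\eps$. It is an $\gf$-invariant
$2$-form on $\gk_{F}$.

On $\gv$, write $\eps =\omega ((A+i)\,\cdot ,\cdot )$. The real operator $A$ is
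$\omega$-symmetric and commutes with $\ad \,\gf$. Decompose
\[
\gv^{\CC}=\gv_{-}\oplus \gv_{+}\oplus W^{\CC},
\]
where $\gv_{\pm}$ are the generalized eigenspaces of $A$ for $\pm i$, and
$W^{\CC}$ is the sum of the other generalized eigenspaces. The three summands
are ideals. They are mutually orthogonal for $\omega$ and for $\eps$, and
$\eps$ is non-degenerate on $\gv_{+}$ and on $W^{\CC}$. By (\ref{unipotent}),
$\gk_{F}$ commutes with $W$, so $W$ is central. By Lemma \ref{modify} iv),
$\gz$ is spanned by eigenvectors of $A$ with real eigenvalues, so
$\gz \subset W$.

Consider the ideal
\begin{equation}\label{defe}
\gE =\{ V\in \gk_{F}:\ \langle \eps \rangle (V,\gv_{+}\oplus W^{\CC})=0\} .
\end{equation}
Then $\gk_{F}=\gE \oplus \gv_{+}\oplus W^{\CC}$ and $\gE \cap \gv^{\CC}=\gv_{-}$.
Since $\gv_{+}=\bar\gv_{-}\subset \bar\gE$, we get
$\gf^{\CC}=\gE +\bar\gE +W^{\CC}$. This sum is direct, by a dimension count.
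Define $\gf_{1}$ and $\gv_{1}$ by $\gf_{1}^{\CC}=\gE \oplus \bar\gE$ and
$\gv_{1}^{\CC}=\gv_{-}\oplus \gv_{+}$. As $\gE$ is an ideal, $\gf_{1}$ is a complex
Lie algebra with $\gf_{1}^{0,1}=\gE$. The last claim holds because
$\omega (\gv_{-},\gv_{+})=0$.
\end{proof}

\subsection{The action of the simple factors on the fibre}

The decomposition $\gn_{\Phi}=\gn_{0}\oplus (\gd \oplus \ga )$ defines a
homomorphism $\kappa :\gn \to \gn_{0}\subset \gf$. Its $\gf_{1}$-component
$\kappa_{1}$ is surjective, since $\gz \subset W$.

We give $\Phi =\OO \times F$ the product of the invariant probability
measures. By Lemma \ref{modify} iv), the fields in $\ga$ preserve it, so it
is $N$-invariant. From now on $\langle \eps \rangle$ denotes the mean value
over $\Phi$. On $\gk_{F}$ this agrees with the previous definition.

\begin{lem}\label{psi}
The map $\kappa_{1}$ extends to a homomorphism of complex Lie algebras
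$\psi :\gp \to \gf_{1}$ such that $X_{M}-\psi (X)$ is a section of $E$ along
$\Phi$, for every $X\in \gp$. Here $\psi (X)$ is viewed as a real vector field
on $F$.
\end{lem}

\begin{proof}
We first construct $\psi$ as a linear map. The space $\gv_{+}$ is
$\omega$-orthogonal to $\gz$, so by (\ref{oscillate}) it commutes with $\ga$.
Hence it is normalized by $\gn_{\Phi}$, and
\[
\gk'=\{ X\in \gk :\ \langle \eps \rangle (X_{M},\gv_{+})=0\}
\]
is $N$-invariant. Recall that $\eps$ is non-degenerate on $\gv_{+}$, that
$\eps (\gz ,\gv_{+})=0$ and that $\gv =\gm +\gz$. It follows that
$\gk =\gk'+\gl^{\CC}$, and so $\gp =\gn^{\CC}+\gk'$.

We have $\eps (\gd \oplus \ga ,\gv_{+})=0$. Thus $X\in \gn^{\CC}$ lies in $\gk'$ if
and only if $\kappa (X)\in \gE \oplus W^{\CC}$. Consequently there is a
unique complex linear map
\[
\psi :\gp \to \gf^{\CC}/(\gE \oplus W^{\CC})=\gf_{1}
\]
which extends $\kappa_{1}$ and vanishes on $\gk'$. The field $X_{M}-\psi (X)$
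lies in $E$ along $\Phi$ for $X\in \gn^{\CC}$ and for $X\in \gk'$, hence for
all $X\in \gp$.

It remains to prove the vanishing of
\[
\delta (X,X')=\psi [X,X']-[\psi X,\psi X'].
\]
Since $\gk'$ is $N$-invariant, $\delta (\gn^{\CC},\gp )=0$. Modulo $\gv_{1}$,
the map $\psi$ is the projection onto
$\gp /\gk \cong \gn /\gl \cong \gf_{1}/\gv_{1}$. So $\delta$ takes values in
$\gv_{1}$. Let $T=\gg^{\CC}/\gp$ be the holomorphic tangent space of $Y$. Then
$\gp /\gn^{\CC}\cong \gg^{\CC}/\bar\gp =\bar T$, and $\delta$ is an
$\gn$-equivariant map $\Lambda^{2}\bar T\to \gv_{1}$. Its image $\gi$ is a
complex ideal of $\gf_{1}$. Put
\[
\chi (X)=\mathrm{tr}_{\CC}\big( \ad \,\psi (X)|_{\gi}\big) ,\qquad X\in \gp .
\]
Since $\gv_{1}$ is abelian, $\chi$ factors through $\gp /\gk$ and is a complex
linear character of $\gp$. For $X\in \gn$, the number $\chi (X)$ is a sum of
$2\dim \gi$ eigenvalues of $X$ on $\bar T$, with repetitions allowed.

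We claim that $\chi (\gn )\subset i\RR$. The radical acts trivially on
$T$, and so does $\gn_{j}$ if $Y_{j}$ is a point. For the other $\gn_{j}$ there
are three cases.

a) If $\gg_{j}$ is compact, all the eigenvalues are imaginary.

b) Suppose that $\gg_{j}$ is a complex Lie algebra. A complex simple group
is not transitive on the product of two of its flag manifolds of
positive dimension. So one of the two simple ideals of $\gg_{j}^{\CC}$ lies
in $\gp_{j}$, and we may assume that it is $\gg_{j}^{0,1}$. The character
$\chi$ vanishes on this ideal, so $\chi |_{\gn_{j}}$ is complex linear. It is
also antilinear, being the trace of a quotient of $\Lambda^{2}\bar T$.
Hence it is zero.

c) In the remaining case $\gp_{j}$ is maximal, by Theorem \ref{facts} iii).
So $\chi =c\,\tau$ on $\gp_{j}$, where $\tau$ is the trace on $T$ and
$c\in \CC$. Evaluating on a positive element shows that $c$ is real and
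$c\leq 0$.

Now choose a non-zero semisimple element $a\in \gg_{j}$ with real
eigenvalues. Some Borel subalgebra of $\gg_{j}^{\CC}$ contains $a$ and all
negative eigenspaces of $\ad \,a$. Since $\gg_{j}$ is transitive on $Y_{j}$,
we may conjugate $a$ so that this Borel subalgebra lies in $\gp_{j}$. Then
$a\in \gn_{j}$ has non-negative eigenvalues on $T$. They are not all zero,
because the eigenspaces of $\ad \,a$ with non-zero eigenvalues generate
$\gg_{j}^{\CC}$. Thus $\tau (a)>0$ and $\chi (a)\geq 0$, which gives $c=0$.

The claim is proved. The character $\chi$ comes from a complex linear form
on $\gf_{1}=\psi (\gn )$, and this form takes only imaginary values. So
$\chi =0$. But a positive element of $\gs \oplus \gs_{n}$ has all its eigenvalues
on $\bar T$ in $i\RR_{<0}$. Therefore $\dim \gi =0$.
\end{proof}

\begin{lem}\label{noncompact}
The group $S_{n}$ acts trivially on $\OO$, and $\kappa (\gs_{n})\subset \gf_{1}$.
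\end{lem}

\begin{proof}
The component $TM\to T^{*}M$ of $\JJ$ is an invariant $2$-form $\beta$ on $M$.
Evaluating it on the fields $X_{M}$ gives an equivariant map
$x\mapsto \beta_{x}$ from $M$ to $\Lambda^{2}\gg^{*}$. The image is compact, so
$G$ acts on its linear span through a relatively compact group. The kernel
$\gj$ of the corresponding representation of $\gg$ therefore contains every
non-compact $\gg_{j}$.

Each $\beta_{x}$ is $\ad \,\gj$-invariant. Hence on $\gj$ the trilinear form
$\beta_{x}([X,X'],X'')$ is skew in $X,X'$ and symmetric in $X',X''$, so it is
zero. If $\gg_{j}$ is non-compact, this gives $\beta_{x}(\gg_{j},\gj )=0$.
Invariance also shows that $\gg_{j}=[\gg_{j},\gg_{j}]$ is $\beta_{x}$-orthogonal to
its centralizer. Now $\gg$ is the sum of this centralizer and of
$[\gg_{j},\gg ]\subset \gj$. Thus $\beta_{x}(\gg_{j},\gg )=0$.

Let $X\in \gs_{n}$. We have shown that $\JJ X_{M}$ is a vector field. So
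$V=\frac12 (X_{M}-i\JJ X_{M})$ is a section of $E$, with $i_{V}\eps =0$ and
$X_{M}=V+\bar V$. Along $\Phi$, write
\[
X_{M}=X_{\OO}+V_{1}+\bar V_{1}+X_{W},\qquad
X_{\OO}\in \gd ,\quad V_{1}\in \gE ,\quad X_{W}\in W,
\]
using Lemma \ref{modify} i). The field $D=V-V_{1}$ lies in $E$, and
$D+\bar D=X_{\OO}+X_{W}$ lies in $\Delta$. Hence $D$ lies in $\Delta^{\CC}$.
Moreover, $i_{D}\eps =-i_{V_{1}}\eps$.

Evaluating this identity on $T^{\CC}\OO$ and using Lemma \ref{split}, we see
that $D$ has no component along $\OO$. Evaluating it on $W$ and using
(\ref{defe}), we see that the $W^{\CC}$-component of $D$ has mean value zero.
So $X_{\OO}=0$ and $X_{W}=0$.
\end{proof}

\begin{lem}\label{central}
The subalgebra $\psi (\gq )$ is central in $\gf_{1}$. In particular,
$\psi (\gq_{+})=0$.
\end{lem}

\begin{proof}
The ideal $\gp_{n}$ of $\gp$ is a $\gu^{\CC}$-module, and
$[\gu^{\CC},\gp_{n}]\subset \rad^{\CC}$. Let $\gb =\psi (\gp_{n})$. The complex Lie
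algebra $\gf_{1}/\gb$ is a quotient of the compact Lie algebra $\gs$, so it
is abelian.

An element of $\gs$ has trace zero on $\gp_{n}$, because $\gu$ is semisimple.
It has trace zero on $\gb$, because $\gf_{1}$ is unimodular. So it has trace
zero on $\gp_{n}\cap \mathrm{Ker}\,\psi$. The top exterior power of this
subspace is thus a highest weight line of weight zero in a
$\gu^{\CC}$-module. Hence $\gp_{n}\cap \mathrm{Ker}\,\psi$ is $\gu^{\CC}$-invariant,
and the action of $\gq$ on $\gb$ extends to an action of $\gu^{\CC}$ by
derivations.

The elements of $\gu^{\CC}$ which act by inner derivations form an ideal. It
contains $[\gq ,\gq ]$, because $\psi [\gq ,\gq ]\subset \gb$. So it is all of
$\gu^{\CC}$. By Levi's theorem, the action is given by a homomorphism
$\theta :\gu^{\CC}\to \gb$. Then
\[
\theta (\gu^{\CC})\subset [\theta (\gu^{\CC}),\gb ]\subset \psi (\rad^{\CC}),
\]
and the last algebra is solvable. Thus $\theta =0$, and $\psi (\gq )$ commutes
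with $\gb$. Since $[\gq ,\gq ]=[\gq ,[\gq ,\gq ]]$, we get $\psi [\gq ,\gq ]=0$.
The lemma follows from $\gf_{1}=\gb +\psi (\gq )$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The homogeneous space $G\times_{N}\OO$ is compact and simply connected. By
Theorem \ref{facts} ii), $S\times S_{n}$ is transitive on $\OO$. By Lemma
\ref{noncompact}, so is $S$. Thus $(\OO ,\omega )$ is a coadjoint orbit of $S$,
and
\[
M=(U\times U_{n})\times_{S\times S_{n}}(\OO \times F)=U\times_{S}(\OO \times Z),
\qquad Z:=U_{n}\times_{S_{n}}F.
\]
We now provide $Z$ with the data b)--d) of Section \ref{standard}.

Let $C_{0}$ be the simply connected complex group with Lie algebra
$\gg_{n}^{\CC}$. Then $U_{n}/S_{n}=C_{0}/P$, where $P$ is connected and has Lie
algebra $\gp_{n}$. The natural map $S_{n}\to P$ is an isomorphism on
fundamental groups, since both groups equal $\pi_{2}(U_{n}/S_{n})$. By Lemma
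\ref{noncompact}, the restriction of $\psi$ to $\gs_{n}$ generates the given
action of $S_{n}$ on $F$. Therefore $\psi |_{\gp_{n}}$ integrates to a
homomorphism $P\to G_{F}$, and
\begin{equation}\label{Z}
Z=C_{0}\times_{P}F.
\end{equation}

Let $C$ be the product of $C_{0}$ and the centre of $\gf_{1}$, viewed as a
vector group. This centre and $W$ act on $Z$ through $F$. By Lemma
\ref{central}, $\psi (\gp_{n})$ and the centre span $\gf_{1}$. So $C\times W$ is
transitive on $Z$. Since $\psi$ is complex linear with values in $\gf_{1}$, the
isotropy algebras are complex subalgebras of $\gc$. The abelian ideal
$\gv_{1}$, with its invariant complex symplectic form, defines an invariant
holomorphic Poisson structure $\pi$, tangent to the fibres of (\ref{Z}).
Finally, by Lemma \ref{central}, $\rho =\kappa |_{\gs}$ takes values in the
centre of $\gc \oplus W$.

So $M$ is a standard manifold. Its standard skeleton
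$(E_{\rm st},\omega_{\rm st})$ and the given skeleton $(E,\omega )$ are both
invariant under $U\times U_{n}$, so we need only compare them along $\Phi$.
By Lemmas \ref{split} and \ref{parallel}, they have the same distribution
$\Delta =T\OO \oplus \gv$ and the same form on it. Also, both $E$ and
$E_{\rm st}$ contain $T^{\CC}\OO \oplus E_{F}$.

Modulo this subbundle, $E$ is spanned by the fields $X_{M}-\psi (X)$ with
$X\in \gq_{+}$ or $X\in \gp \cap \gu_{n}^{\CC}$, by Lemma \ref{psi}. In the first
case $\psi (X)=0$, and $X_{M}\in E_{\rm st}$ by definition. In the second case
$X_{M}$ differs by a $(0,1)$-vector of the $C$-orbits from the real field
generated by $X\in \gp_{n}\subset \gc$. Along $F$, that real field is $\psi (X)$.
Thus $E\subset E_{\rm st}$, and the two bundles have the same rank. This
completes the proof. \qed

\medskip

The proof also describes the Poisson structure $\pi$. The manifold $Z$
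fibres over a flag manifold with fibre $G_{F}/\Gamma$, and the leaves of $\pi$
are the orbits of an abelian normal subgroup of $G_{F}$ in the fibres.

\section{Consequences and examples}\label{consequences}

\subsection{The underlying manifolds}

\begin{cor}\label{complex}
A compact connected manifold admits a homogeneous generalized complex
structure $\JJ$, twisted or not, if and only if it admits a homogeneous
complex structure. The complex structure can be chosen so that
$T^{0,1}M\subset E$. The symplectic foliation of $\JJ$ is then holomorphic.
\end{cor}

\begin{proof}
By Theorem \ref{main}, we may assume that $M$ is standard. Then
$M=U\times_{S_{\mu}}Z$. Choose a parabolic subalgebra $\gq'\subset \gq$ with
$\gq'\cap \gu =\gs_{\mu}$, and a complex structure on $W$. Consider the standard
manifold with the following data: the flag manifold $U/S_{\mu}$ defined by
$\gq'$, the zero orbit, the complex group $C\times W$, the zero symplectic
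space, $\pi =0$ and $\rho |_{\gs_{\mu}}$. Its underlying manifold is $M$. By
Proposition \ref{integrable}, its structure is a homogeneous complex
structure, and $T^{0,1}M\subset E$ by construction. The converse is clear.
\end{proof}

Recall that $\JJ$ is {\bf generalized Calabi-Yau} if its line of pure
spinors has a nowhere vanishing section which is closed for the twisted
differential \cite{thesis,hitchin}. This section is not assumed to be
invariant.

\begin{cor}\label{cy}
A compact connected homogeneous generalized Calabi-Yau manifold is the
product of a coadjoint orbit of a compact group and a complex
parallelizable manifold, and its skeleton is a product.
\end{cor}

\begin{proof}
The component of lowest degree of a closed spinor is a closed form
$\Theta$ with kernel $E$. Its values on the fields $X_{M}$ are functions
annihilated by $E$, so they are constant. Hence the subalgebra
$\{ X:X_{M}(x)\in E_{x}\}$ does not depend on $x$, and $Y$ is a point. Now apply
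Lemmas \ref{split} and \ref{parallel}, with any complex structure on $W$.
\end{proof}

If $\JJ$ is symplectic, then $\gf =\gv$ is abelian and $F$ is a torus. We
recover the classification of \cite{guan,zb}.

\subsection{Homogeneous spaces of compact groups}

When $G$ is compact, it need not be replaced, and all invariant structures
can be written down. Let $M=G/G_{o}$, with $G$ compact and with $G$ and
$G_{o}$ connected. Let $\gh$ be the Lie algebra of $G_{o}$. For a parabolic
subalgebra $\gp \subset \gg^{\CC}$, write $\gp \cap \gg =\gn_{s}\oplus \gt$, where
$\gn_{s}$ is semisimple and $\gt$ is the centre. We denote by
$C^{*}(\cdot ,\gh )$ the complex of relative Lie algebra cochains.

\begin{thm}\label{compact}
\begin{enumerate}
\item[i)] The invariant skeleta on $M$ are given by
\[
\gk =[\gp ,\gp ]\oplus \gt_{0},\qquad \omega =d\mu +\sigma .
\]
Here $\gp$ is parabolic, $\gt_{0}\subset \gt^{\CC}$ is a subspace with
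$\gt_{0}+\bar\gt_{0}=\gt^{\CC}$, and $\mu \in \gn_{s}^{*}$ and
$\sigma \in \Lambda^{2}(\gt_{0}\cap \gt )^{*}$ satisfy
$\gh =(\gn_{s})_{\mu}\oplus \mathrm{Ker}\,\sigma$.

\item[ii)] Each of them is the skeleton of invariant untwisted generalized
complex structures. These are given by $\eps =\eps_{0}+d\xi$, where
$\eps_{0}\in \Lambda^{2}\gt_{0}^{*}$, $\xi \in \gk^{*}$ is $\gh$-invariant, and
\[
\mathrm{Ker}\,\sigma \subset \mathrm{Ker}\,\eps_{0},\qquad
\im (\eps_{0}|_{\gt_{0}\cap \gt})=\sigma ,\qquad \im (\xi |_{\gn_{s}})=\mu .
\]

\item[iii)] Let $H$ be an invariant closed real $3$-form, and put
$\gk_{0}=\gn_{s}^{\CC}\oplus \gt_{0}$. An invariant structure with the above
skeleton, twisted by $H$, exists if and only if $H|_{\gk_{0}}$ is exact in
$C^{*}(\gk_{0},\gh )$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{tits} uses only the invariance of $E$. The algebra
$\gp /\gk \cong \gn /\gl$ is both complex and compact, so it is abelian. This
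gives the form of $\gk$, and $\gl =\gn_{s}\oplus (\gt_{0}\cap \gt )$. By
Whitehead's lemmas, a closed $2$-form on $\gl$ equals $d\mu +\sigma$. Its
kernel is $(\gn_{s})_{\mu}\oplus \mathrm{Ker}\,\sigma$. This proves i).

Since $\gt +\gt_{0}=\gt^{\CC}$, there is $X\in \gt_{0}$ whose eigenvalues on the
nilradical of $[\gp ,\gp ]$ have positive real part. It commutes with
$\gk_{0}\supset \gh$. The operator $L_{X}=di_{X}+i_{X}d$ is invertible on the
cochains of $\gk$ which restrict to zero on $\gk_{0}$. Hence restriction to
$\gk_{0}$ is an isomorphism in cohomology, both absolute and relative to $\gh$.

In particular, the closed $2$-forms on $\gk$ are the forms $\eps_{0}+d\xi$. For
$V\in \gh$, the form $i_{V}\eps_{0}$ vanishes on $[\gp ,\gp ]$ and $i_{V}d\xi$
vanishes on $\gt_{0}$. So $i_{V}\eps =0$ if and only if both are zero. This gives
the conditions in ii). They are satisfied by extending $i\sigma$ and $i\mu$
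complex linearly, and by zero on complements (an $\gh$-invariant one for $\mu$).

The condition in iii) is necessary, since $d\eps =H|_{\gk}$. If it holds, then
$H|_{\gk}=d\eps_{1}$ for some $\eps_{1}\in C^{2}(\gk ,\gh )$. The real form
$\omega -\im (\eps_{1}|_{\gl})\in C^{2}(\gl ,\gh )$ is closed. As above, it extends
to a closed form $\eps_{2}\in C^{2}(\gk ,\gh )$. Then $\eps_{1}+i\eps_{2}$ defines
the required structure.
\end{proof}

For $\gh =0$, statement i) forces $\gp$ to be a Borel subalgebra, and ii) is
the classification of \cite{ad,may}. When $\gh$ has maximal rank, it forces
$\gk =\gp$, in agreement with \cite{milburn}.

\subsection{Two examples}\label{examples}

{\bf a) A solvable group.} Let $C=\CC \ltimes \CC^{2}$, where $z\in \CC$ acts by
$\mathrm{diag}(e^{z},e^{-z})$. This group has a cocompact lattice $\Gamma$
\cite{nakamura}. The bivector $\partial_{z_{1}}\wedge \partial_{z_{2}}$ of the
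ideal $\CC^{2}$ is bi-invariant. It defines a homogeneous generalized complex
structure on $Z=C/\Gamma$, with four-dimensional symplectic leaves. Here
$\gv_{1}=\CC^{2}$ is not central. No compact group is transitive on $Z$, since
$\Gamma$ is not virtually abelian. Thus Theorem \ref{main} is not a
consequence of the classification for compact groups.

\medskip

{\bf b) Invariance up to $B$-fields.} Let $M$ be the Kodaira-Thurston
manifold, with global coframe $dx$, $dy$, $\theta =du-x\,dy$, $dw$. Put
\[
E=\mathrm{Ker}(dx+i\,dy),\qquad \eps =i\,\theta \wedge dw|_{E}.
\]
This is an untwisted generalized complex structure, because $dx\wedge dy$
vanishes on $E$. The dual frame $X_{1},\dots ,X_{4}$ generates a transitive
nilpotent group which preserves $E$. The fields $X_{3}$ and $X_{4}$ preserve
$\eps$, while
\[
L_{X_{1}}\eps =dx\wedge dw|_{E},\qquad L_{X_{2}}\eps =dy\wedge dw|_{E}.
\]
So the group preserves $\JJ$ up to closed $B$-fields. But $b_{1}(M)=3$, and no
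surface in Tits' list of compact homogeneous complex surfaces \cite{tits}
has this Betti number. Hence Corollary \ref{complex} fails under this
weaker form of invariance.

\begin{rem}
\begin{enumerate}
\item Theorem \ref{main} takes as given the compact homogeneous spaces $Z$,
which are complex manifolds. As in the complex case, their enumeration
includes that of the cocompact lattices in complex Lie groups. We have not
discussed when two sets of data define isomorphic structures.

\item If $G$ preserves $\JJ$ only up to $B$-fields, then Lemma \ref{tits}, the
splitting $\Phi =\OO \times F$ and the construction of $\gf$ and $\gv$ remain
valid, since they use only the skeleton. Example b) shows that Lemma
\ref{parallel} does not. The classification for such actions is left open.
\end{enumerate}
\end{rem}

\end{document}
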